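\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Zg}{\mathcal{Z}_{\gamma}}
\newcommand{\DZ}{\mathrm{D}^{1+\mathcal{Z}_{\gamma}}}
\newcommand{\Oo}{\mathcal{O}}

\title{A short proof of the M\"obius approximation for\\ circle diffeomorphisms with a break in a Zygmund class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a circle diffeomorphism with one break and irrational rotation number, whose derivative satisfies a Zygmund condition with logarithmic exponent $\gamma>0$. Akhadkulov, Noorani and Akhatkulov showed that its $n$th renormalization is $\Oo(n^{-\gamma})$-close to a M\"obius pair in $C^1$, and $\Oo(n^{1-\gamma})$-close in $C^2$ when $\gamma>1$. We derive both results from one distortion estimate and two elementary identities. The same estimate gives the asymptotic relation between the coefficients of the pair. The error term stated by those authors for this relation is correct for rotation numbers of bounded type. We show that it is false in general and prove a corrected one.
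\end{abstract}

\section{Introduction and results}

By the theorems of Poincar\'e and Denjoy, a sufficiently regular circle diffeomorphism without periodic points is a rotation in some continuous coordinate. The smoothness of this coordinate is the subject of Herman's theory \cite{He}, and it is governed by the renormalizations, that is, the rescaled first return maps to small intervals. For smooth diffeomorphisms these approach translations. If the derivative has a jump, called a \emph{break}, they approach M\"obius transformations instead. This was discovered by Khanin \& Vul \cite{KV} for maps of class $C^{2+\nu}$, and it underlies the rigidity theory of such maps \cite{TK,KK}.

Several proofs and extensions have followed. Cunha \& Smania \cite{CS} treated several breaks, and Cunha, Dzhalilov \& Begmatov \cite{CDB} did so in the Katznelson--Ornstein class. For smooth branches, Ghazouani \& Khanin \cite{GK} gave a short proof of the $C^1$ estimate. Recently Karimov \& Ibragimova \cite[\S3]{KI} gave a short proof for $C^2$ branches, which replaces the factors of a long composition by M\"obius maps one at a time. Their error is controlled by the modulus of continuity of $f''/f'$.

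Akhadkulov, Noorani \& Akhatkulov \cite{ANA} assume only a Zygmund condition on $f'$, with a parameter $\gamma>0$. Their rate $n^{-\gamma}$ does not follow from the short proofs just mentioned. Indeed, $f''$ need not exist when $\gamma\le1$, and for $\gamma>1$ its modulus of continuity yields only $n^{1-\gamma}$. The proof in \cite{ANA} writes a ratio distortion as a sum along the orbit and estimates this sum and its first two derivatives term by term. It also uses a theorem of Weiss and Zygmund.

Our aim is a simpler proof. We estimate one cross-ratio distortion along the orbit and never differentiate the sum. The rest concerns a single map of an interval: a three-point identity gives the $C^1$ estimate, and one integration gives the $C^2$ estimate and the relation between the coefficients. Apart from the combinatorics of rotations, the only result quoted in this proof is Denjoy's inequality.

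\subsection{Renormalizations at the break point}

Let $f$ be an orientation-preserving homeomorphism of $\mathbb{S}^1=\mathbb{R}/\mathbb{Z}$ with irrational rotation number $\rho=[k_1,k_2,\dots]\in(0,1)$. We use the same letter for its lift with rotation number $\rho$. We assume that $f\in C^1([0,1])$ and $f'>0$ on $[0,1]$, and that $\xi_0=0$ is a break of size
$$c=\sqrt{f'(-0)/f'(+0)}\neq1 .$$
Derivatives at an endpoint of an interval are taken from inside that interval.

Let $p_n/q_n$ be the convergents of $\rho$, with $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(0,1)$. Let $I^n(x)$ be the interval with endpoints $x$ and $f^{q_n}(x)-p_n$. Put $\xi_i=f^i(\xi_0)$ and $I^n_i=I^n(\xi_i)$. The arcs
$$I^{n-1}_i\quad(0\le i<q_n),\qquad I^n_j\quad(0\le j<q_{n-1})$$
form the \emph{dynamical partition} $\mathbb{P}_n$ of the circle. None of them has the break in its interior. Let $a_n=|I^n_0|/|I^{n-1}_0|$ and $A_n(z)=(-1)^n|I^{n-1}_0|z$. The $n$th \emph{renormalization} consists of the maps
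\begin{align*}
f_n&=A_n^{-1}\circ(f^{q_n}-p_n)\circ A_n&&\text{on }[-1,0],\\
g_n&=A_n^{-1}\circ(f^{q_{n-1}}-p_{n-1})\circ A_n&&\text{on }[0,a_n].
\end{align*}
We have $f_n(0)=a_n$, $g_n(0)=-1$ and $f_n(-1)=g_n(a_n)=:-b_n\in(-1,0)$. Consecutive levels are linked by
\begin{equation}\label{link}
g_{n+1}(z)=-f_n(-a_nz)/a_n .
\end{equation}

For a map $h$ on $[\alpha,\beta]$ with $h'>0$, write $\sigma(h)=\sqrt{h'(\beta)/h'(\alpha)}$. For $s>0$, the M\"obius transformations
$$
F_{n,s}(z)=\frac{a_n+(a_n+b_ns)z}{1+(1-s)z},\qquad
G_{n,s}(z)=\frac{-a_ns+(s-b_n)z}{a_ns+(1-s)z}
$$
agree with $f_n$ and $g_n$, respectively, at the endpoints of their domains, and both have $\sigma=s$.

By the chain rule, $\log\sigma(f_n)$ is the sum of the increments of $\frac{(-1)^n}2\log f'$ over the arcs $I_i^{n-1}$ of $\mathbb{P}_n$, and $\log\sigma(g_n)$ is the corresponding sum over the arcs $I_j^n$. Hence $\sigma(f_n)\sigma(g_n)=c_n:=c^{(-1)^n}$. We set
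$$
m_n=\sigma(f_n),\qquad F_n=F_{n,m_n},\qquad G_n=G_{n,c_n/m_n},\qquad r_n=a_n+b_nm_n-c_n .
$$
If $f\in C^2([0,1])$, then $m_n=\exp\big((-1)^n\sum_{i<q_n}\int_{I_i^{n-1}}\frac{f''}{2f'}\big)$, which is the definition used in \cite{ANA}. The classical result reads as follows; we shall not use it.

\begin{theo}[\cite{KV}]\label{thKV}
If $f\in C^{2+\nu}([0,1])$ with $\nu>0$, then $\|f_n-F_n\|_{C^2}$, $\|g_n-G_n\|_{C^1}$, $a_n\|g_n''-G_n''\|_{C^0}$ and $|r_n|/a_n$ tend to zero exponentially fast.
\end{theo}

\subsection{Main results}

Let $\gamma>0$ and $\Zg(\tau)=(\log\frac1\tau)^{-\gamma}$. A map $f$ as above belongs to $\DZ$ if $f'$ has bounded variation and, for some constant $C$,
\begin{equation}\label{zyg}
|f'(\xi+\tau)+f'(\xi-\tau)-2f'(\xi)|\le C\tau\Zg(\tau)
\quad\text{whenever }[\xi-\tau,\xi+\tau]\subset[0,1].
\end{equation}
(Such an inequality cannot hold across the jump.) Following \cite{ANA}, put
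$$
\widetilde m_n=\exp\sum_{i=0}^{q_n-1}\frac{f'(\xi_i)-f'(\xi_{i+q_{n-1}})}{2f'(\xi_i)},\qquad
\widehat m_n=\exp\sum_{j=0}^{q_{n-1}-1}\frac{f'(\xi_{j+q_n})-f'(\xi_j)}{2f'(\xi_{j+q_n})},
$$
and let $\widetilde F_n=F_{n,\widetilde m_n}$ and $\widehat G_n=G_{n,\widehat m_n}$. From now on $C$ denotes positive constants that depend only on $f$ and $\gamma$.

\begin{theo}\label{thA}
Let $f\in\DZ$ with $\gamma>0$. For all $n\ge2$,
$$
\|f_n-\widetilde F_n\|_{C^1([-1,0])}\le\frac C{n^\gamma},\qquad
\|g_n-\widehat G_n\|_{C^1([0,a_n])}\le\frac C{n^\gamma}.
$$
The same bounds hold with $F_n,G_n$ in place of $\widetilde F_n,\widehat G_n$.
\end{theo}

\begin{theo}\label{thB}
Let $f\in\DZ$ with $\gamma>1$. Then $f\in C^2([0,1])$ and, for all $n\ge2$,
\begin{equation}\label{C2}
\|f_n''-F_n''\|_{C^0([-1,0])}\le\frac C{n^{\gamma-1}},\qquad
\|g_n''-G_n''\|_{C^0([0,a_n])}\le\frac C{n^{\gamma-1}}.
\end{equation}
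In addition,
\begin{equation}\label{coef}
|a_n+b_nm_n-c_n|\le\frac{Ca_nL_n}{n^\gamma},\qquad
L_n:=\min\Big\{n,\ 1+\log^+\frac1{a_n}\Big\}.
\end{equation}
\end{theo}

The sequence $a_n$ is bounded, so the second bound in \eqref{C2} implies the bound $C/(a_nn^{\gamma-1})$ of \cite{ANA}. Thus we recover every assertion of \cite[Theorems 1.2 and 1.3]{ANA}, with one exception: there \eqref{coef} is stated without the factor $L_n$. We shall see in \eqref{geom} that $L_n\le Ck_{n+1}$, so that form does follow for rotation numbers of bounded type, the setting of the rigidity theorem in \cite{ADK}. For general rotation numbers it is false, as the choice $\eta_n=n^{-1/2}$ in the next theorem shows.

\begin{theo}\label{thC}
Let $\gamma>1$ and $0<c<1$, and let $\eta_n>0$ tend to zero. There is a map $f\in\DZ$ with break size $c$ and irrational rotation number such that $|r_n|>\eta_na_nn^{1-\gamma}$ for infinitely many $n$.
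\end{theo}

In particular, $L_n$ cannot be replaced by $\eta_nL_n$ in \eqref{coef}. The proofs of Theorems \ref{thA} and \ref{thB} do not depend on this example.

\medskip
\textbf{Remark.} The tools we use have the following sources. That Zygmund conditions control cross-ratios is an idea of Sullivan; see \cite{HS} and \cite[Ch.~IV]{MS}. Cross-ratio distortions with coinciding points are used by Khanin \& Teplinsky \cite{KT}. Our function $D_h$ is one half of the function $\xi_h$ of Goncharuk, Khanin \& Kudryashov \cite[\S3]{GKK}, who use it to obstruct smooth conjugacy; formula \eqref{mixed} is also found there. The chord arguments in Lemma \ref{chord} are classical (compare \cite[Ch.~II]{Zy}). The idea of deriving a recursion for $r_n$ from \eqref{link} comes from \cite{KV,ANA}. Our contribution is to obtain all the estimates from Lemma \ref{key}, by means of Lemmas \ref{three} and \ref{integ}, and to correct the bound for $r_n$.

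\medskip
Section 2 bounds the distortion of $f$, and Section 3 that of its renormalizations. Section 4 turns distortion bounds into closeness to M\"obius transformations. Theorems \ref{thA} and \ref{thB} are proved in Section 5, and Theorem \ref{thC} in Section 6.

\section{Cross-ratio distortion and the Zygmund condition}

In Sections 2--5 we fix $f\in\DZ$ and write $\zeta(t)=\Zg(t/2)$ for $0<t\le1$.

\subsection{Chords of a Zygmund function}

For an interval $J\subset[0,1]$, let $T_J$ be the affine function that agrees with $f'$ at the endpoints of $J$.

\begin{lemm}\label{chord}
Let $J=[x,y]\subset[0,1]$ and $t=y-x>0$. Then
\begin{equation}\label{ch}
\max_J|f'-T_J|\le Ct\zeta(t),\qquad (f'(y)-f'(x))^2\le Ct\zeta(t).
\end{equation}
If $\gamma>1$, then $f\in C^2([0,1])$.
\end{lemm}

\begin{proof}
Put $u=f'-T_J$. Let $\xi$ be a maximum point of $|u|$ on $J$, and let $\tau\le t/2$ be its distance from the nearer endpoint. One of the numbers $u(\xi\pm\tau)$ is zero, and the other has modulus at most $|u(\xi)|$. Hence
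$$|u(\xi)|\le|u(\xi+\tau)+u(\xi-\tau)-2u(\xi)|\le Ct\zeta(t).$$

Let $S(J)$ be the slope of $T_J$. The bound just proved gives $|S(J')-S(J)|\le C\zeta(t)$ if $J'\subset J$ and $|J'|\ge t/2$. Approaching an arbitrary $J'\subset J$ through nested intervals of lengths $2^{-l}t$, we get
\begin{equation}\label{slopes}
|S(J')-S(J)|\le C\sum_{0\le l\le\log_2(t/|J'|)}\zeta(2^{-l}t).
\end{equation}
For the pair $J\subset[0,1]$ this yields $|S(J)|\le C\log\frac2t$. Therefore $(f'(y)-f'(x))^2\le Ct^2\log^2\frac2t\le Ct\zeta(t)$.

If $\gamma>1$, the right side of \eqref{slopes} is at most $C(\log\frac2t)^{1-\gamma}$ for every $J'\subset J$. By Cauchy's criterion $f''$ exists everywhere. On $J$ it differs from $S(J)$ by at most the same amount, so it is continuous.
\end{proof}

\subsection{The distortion of a pair of points}

For a $C^1$ map $h$ of an interval with $h'>0$, define
\begin{equation}\label{defD}
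D_h(x,y)=\log\frac{\sqrt{h'(x)h'(y)}\,(y-x)}{h(y)-h(x)},\qquad D_h(x,x)=0.
\end{equation}
This function is symmetric, vanishes identically if $h$ is M\"obius, and is invariant under affine changes of coordinate. It also satisfies
\begin{equation}\label{cocycle}
D_{g\circ h}(x,y)=D_g(h(x),h(y))+D_h(x,y).
\end{equation}

\begin{lemm}\label{onestep}
If $0\le x<y\le1$ and $t=y-x$, then $|D_f(x,y)|\le Ct\zeta(t)$.
\end{lemm}

\begin{proof}
Average the first inequality of \eqref{ch} over $[x,y]$, and then apply the second:
$$
\frac{f(y)-f(x)}{y-x}=\frac{f'(x)+f'(y)}2+\Oo(t\zeta(t))=\sqrt{f'(x)f'(y)}+\Oo(t\zeta(t)).
$$
Since $f'$ is bounded away from zero, we may take logarithms.
\end{proof}

\section{Estimates for the distortion of renormalizations}

Let $v<\infty$ be the variation of $\log f'$ over the circle, including the jump. \emph{Denjoy's inequality} \cite[Ch.~VI]{He} states that
\begin{equation}\label{denjoy}
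e^{-v}\le(f^{q_n})'\le e^v\qquad(n\ge0).
\end{equation}
We recall its standard consequences. First, $f_n'$ and $g_n'$ take values in $[e^{-v},e^v]$. The image of $g_n$ is shorter than $1$, so $a_n\le e^v$.

Next, orbits of $f$ are ordered like those of the rotation by $\rho$. Thus the arc $I^{n-1}(x)$ contains the disjoint arcs $I^{n+1}(x)$ and $f^{-q_n}I^{n+1}(x)$, and it is covered by the arcs $f^{-iq_n}I^n(x)$, $1\le i\le k_{n+1}+1$. With $\lambda=(1+e^{-v})^{-1/2}<1$, inequality \eqref{denjoy} gives
\begin{equation}\label{geom}
|I^{n+1}(x)|\le\lambda^2|I^{n-1}(x)|,\qquad |I^{n}(x)|\ge e^{-(1+2v)k_{n+1}}|I^{n-1}(x)|.
\end{equation}
In particular,
\begin{equation}\label{decay}
|I^n_i|\le C\lambda^n,\qquad a_{k+1}\cdots a_n=|I_0^n|/|I_0^k|\le C\lambda^{n-k}\quad(0\le k\le n).
\end{equation}
Finally, the arcs $I_i^{n-1}$, $0\le i<q_n$, have disjoint interiors. So for $i\le q_n$ the function $\log(f^i)'$ oscillates by at most $v$ on $I_0^{n-1}$, and there
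\begin{equation}\label{bd}
e^{-v}|I_i^{n-1}|\le(f^i)'\cdot|I_0^{n-1}|\le e^v|I_i^{n-1}|.
\end{equation}

\begin{lemm}\label{key}
Let $h$ be $f_n$ or $g_n$, $n\ge2$. For distinct $x,y$ in the domain of $h$,
$$|D_h(x,y)|\le\frac{Ct}{(n+\log^+\frac1t)^{\gamma}},\qquad t=|y-x|.$$
\end{lemm}

\begin{proof}
First let $h=f_n$, where we allow $n=1$. Let $J\subset I_0^{n-1}$ have endpoints $A_n(x)$ and $A_n(y)$, and put $t_i=|f^i(J)|$ for $0\le i<q_n$. By \eqref{bd}, $t_i\le e^vt|I_i^{n-1}|$. Hence $\sum t_i\le e^vt$ and $t_i\le\min\{1,Ct\lambda^n\}$. The latter bound gives $\zeta(t_i)\le C(n+\log\frac1t)^{-\gamma}$. By \eqref{cocycle} and Lemma \ref{onestep}, $|D_h(x,y)|\le C\sum t_i\zeta(t_i)$, which proves the claim.

By \eqref{link}, $D_{g_n}(x,y)=D_{f_{n-1}}(-a_{n-1}x,-a_{n-1}y)$. Since $a_{n-1}\le e^v$, the claim for $g_n$ follows.
\end{proof}

\section{Comparing maps of small distortion with M\"obius transformations}

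The first lemma will give the $C^1$ estimates.

\begin{lemm}\label{three}
Let $h\in C^1([\alpha,\beta])$ satisfy $h'>0$ and $|D_h|\le\delta$. Let $M$ be a M\"obius transformation without a pole in $[\alpha,\beta]$ that agrees with $h$ at $\alpha$ and $\beta$. Put $\kappa=|\log(\sigma(h)/\sigma(M))|$. Then
$$|\log(h'/M')|\le5\delta+\kappa\quad\text{on }[\alpha,\beta].$$
\end{lemm}

\begin{proof}
Put $w=(h')^{-1/2}$ and $W=(M')^{-1/2}$. Definition \eqref{defD} says that
\begin{equation}\label{incr}
h(y)-h(x)=\frac{(y-x)e^{-D_h(x,y)}}{w(x)w(y)},\qquad M(y)-M(x)=\frac{y-x}{W(x)W(y)}.
\end{equation}
So the values of $w/W$ at $\alpha$ and $\beta$ have product $e^{-D_h(\alpha,\beta)}$. Their quotient is $\sigma(h)/\sigma(M)$. Hence $|\log(w/W)|\le(\delta+\kappa)/2$ at both endpoints.

Insert \eqref{incr} into $h(\beta)-h(\alpha)=(h(\beta)-h(x))+(h(x)-h(\alpha))$ and clear denominators:
$$
(\beta-\alpha)e^{-D_h(\alpha,\beta)}w(x)=(\beta-x)e^{-D_h(x,\beta)}w(\alpha)+(x-\alpha)e^{-D_h(\alpha,x)}w(\beta).
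$$
The function $W$ satisfies the same identity without the exponentials. All terms are nonnegative, so $|\log(w(x)/W(x))|\le2\delta+(\delta+\kappa)/2$.
\end{proof}

For second derivatives we use the function
$$P_h(x,y)=\frac1{y-x}-\frac{h'(x)}{h(y)-h(x)}.$$
If $h\in C^2$, Taylor's formula shows that $P_h(x,y)$ tends to $P_h(x,x):=h''(x)/(2h'(x))$ as $y\to x$. Differentiation gives
\begin{equation}\label{mixed}
\frac{\partial P_h}{\partial y}(x,y)=\frac{e^{2D_h(x,y)}-1}{(y-x)^2}.
\end{equation}
In particular, $P_M(x,y)=P_M(x,x)$ when $M$ is M\"obius.

\begin{lemm}\label{integ}
Let $\gamma>1$, and let $h$ be $f_n$ or $g_n$, $n\ge2$. Let $x\ne y$ be in the domain of $h$, and let $y'$ lie between them, possibly at $x$. Then
$$|P_h(x,y)-P_h(x,y')|\le\frac C{n^\gamma}\min\Big\{n,\ \log\frac{|y-x|}{|y'-x|}\Big\}.$$
\end{lemm}

\begin{proof}
By \eqref{mixed} and Lemma \ref{key}, the left side is at most
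$$C\int_{|y'-x|}^{|y-x|}\frac{dt}{t\,(n+\log^+\frac1t)^\gamma}.$$
The integrand is at most $n^{-\gamma}/t$, and its integral over all of $(0,e^v]$ equals $n^{1-\gamma}/(\gamma-1)+vn^{-\gamma}$.
\end{proof}

\section{Proofs of the main theorems}

In this section $(h,M)$ stands for $(f_n,F_n)$ or $(g_n,G_n)$, and $\ell\le e^v$ is the length of the domain of $h$.

\medskip
\textbf{Proof of Theorem \ref{thA}.}
Lemma \ref{key} gives $|D_h|\le C\ell n^{-\gamma}$. Since $\sigma(M)=\sigma(h)$, Lemma \ref{three} gives
\begin{equation}\label{C1}
|\log(h'/M')|\le C\ell n^{-\gamma}.
\end{equation}
As $h'\le e^v$ and $h=M$ at the endpoints, it follows that $\|h-M\|_{C^1}\le Cn^{-\gamma}$.

The same argument applies to $\widetilde F_n$ and $\widehat G_n$ once we check that $\kappa\le Cn^{-\gamma}$ in Lemma \ref{three}. If $x,y$ are the endpoints of $I\in\mathbb{P}_n$, in either order, then \eqref{ch} gives
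$$\frac{f'(y)-f'(x)}{2f'(y)}=\frac12\log\frac{f'(y)}{f'(x)}+\Oo\big(|I|\zeta(|I|)\big).$$
The lengths $|I|$ add up to $1$, and $\zeta(|I|)\le Cn^{-\gamma}$ by \eqref{decay}. Hence $\log\widetilde m_n=\log\sigma(f_n)+\Oo(n^{-\gamma})$ and $\log\widehat m_n=\log\sigma(g_n)+\Oo(n^{-\gamma})$, as required. \qed

\medskip
\textbf{Proof of Theorem \ref{thB}.}
By Lemma \ref{chord}, $f\in C^2([0,1])$. Given $x$ in the domain of $h$, let $y$ be an endpoint with $|y-x|\ge\ell/2$. The quotient $h'(x)/(h(y)-h(x))$ is $\Oo(1/\ell)$. By \eqref{C1}, replacing $h$ by $M$ multiplies it by $1+\Oo(\ell n^{-\gamma})$. Therefore
\begin{equation}\label{far}
|P_h(x,y)-P_M(x,x)|\le Cn^{-\gamma},\qquad |P_M(x,x)|\le C/\ell .
\end{equation}
Lemma \ref{integ} with $y'=x$ now gives $|h''/h'-M''/M'|\le Cn^{1-\gamma}$. Using \eqref{C1} and \eqref{far} once more, we obtain \eqref{C2}:
$$
|h''-M''|\le h'\Big|\frac{h''}{h'}-\frac{M''}{M'}\Big|+|h'-M'|\,\Big|\frac{M''}{M'}\Big|\le Cn^{1-\gamma}.
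$$

We turn to \eqref{coef}. Relation \eqref{link} gives the exact identity
\begin{equation}\label{exact}
g_{n+1}'(0)+P_{g_{n+1}}(0,a_{n+1})=f_n'(0)-a_nP_{f_n}(0,-a_na_{n+1}).
\end{equation}
For the M\"obius maps we compute
\begin{align*}
F_n'(0)-a_nP_{F_n}(0,0)&=m_n(a_n+b_n)-a_n(m_n-1)=c_n+r_n,\\
G_n'(0)+P_{G_n}(0,0)&=\frac{(1-b_n)m_n}{a_nc_n}+\frac{c_n-m_n}{a_nc_n}=\frac1{c_n}-\frac{r_n}{a_nc_n}.
\end{align*}
By Lemma \ref{integ}, replacing the point $-a_na_{n+1}$ by $-1$ changes the right side of \eqref{exact} by at most
$$Cn^{-\gamma}a_n\min\Big\{n,\ \log\frac1{a_na_{n+1}}\Big\}\le Cn^{-\gamma}L_{n+1},$$
because $a_n$ and $a_n\log(1/a_n)$ are bounded. After this, \eqref{C1} and \eqref{far} let us replace $f_n,g_{n+1}$ by $F_n,G_{n+1}$ with an error $\Oo(n^{-\gamma})$. Since $1/c_{n+1}=c_n$, we get
\begin{equation}\label{rec}
|r_{n+1}+a_{n+1}c_{n+1}r_n|\le Ca_{n+1}L_{n+1}n^{-\gamma}.
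\end{equation}
The right side is at most $Cn^{-\gamma}$, and $\prod_{i=k+1}^na_ic_i\le C\lambda^{n-k}$ by \eqref{decay}. Iteration therefore gives
$$|r_n|\le C\sum_{k=2}^n\lambda^{n-k}k^{-\gamma}\le Cn^{-\gamma}.$$
Substituting this bound back into \eqref{rec} proves \eqref{coef}. \qed

\section{Sharpness of the estimate for the coefficients}

In the recursion of \cite{ANA} that corresponds to \eqref{rec}, the error term carries no factor $a_{n+1}$, so that recursion yields only $|r_n|\le Cn^{-\gamma}$. The example below rests on the following observation: as $a_n\to0$, the quotient $r_n/a_n$ detects pointwise values of $f''$, and \eqref{zyg} allows these to be moved by about $n^{1-\gamma}$.

We use the following standard facts \cite[\S11.1]{KH}. The rotation number is continuous in the uniform topology, and the function $t\mapsto\rho(f+t)$ is nondecreasing and takes each irrational value exactly once.

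\medskip
\textbf{Proof of Theorem \ref{thC}.}
Consider the Banach space of functions in $C^2([0,1])$ satisfying \eqref{zyg}, where the norm $\|\cdot\|$ is the $C^2$ norm plus the best constant in \eqref{zyg}. Let $X$ be its subset defined by
$$f(1)=f(0)+1,\qquad f'(1)=c^2f'(0),\qquad f'>0,\qquad f''<0 .$$
It contains a quadratic polynomial, and we regard its elements as lifts of circle maps. Let $Y\subset X$ consist of the maps with irrational rotation number in $(0,1)$. Then $Y\subset\DZ$ is a nonempty $G_\delta$ subset of a Banach space, hence a Baire space. For each $n$, the quantities $a_n$ and $r_n$ are continuous on $Y$. So the sets
$$U_N=\{f\in Y:\ |r_n|>\eta_na_nn^{1-\gamma}\text{ for some }n\ge N\}$$
are open, and it suffices to show that they are dense.

By the facts just quoted, maps with $k_j=1$ for all large $j$ are dense in $Y$. Fix such a map $f$, and let $n\ge N$ be large and even. Below, $p_j/q_j$ are the convergents of $\rho(f)$, and constants do not depend on $n$.

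\smallskip
\emph{Step 1. A limit of $r_n/a_n$.} Call $u\in X$ \emph{extremal} if $u^{q_n}(x)\ge x+p_n$ for all $x$, with equality at $x=0$. For such $u$ and $t>0$ we have $\rho(u+t)>p_n/q_n=\rho(u)$. Let $t\downarrow0$ through values with $u+t\in Y$. Since $n$ is even, $\rho(u+t)$ eventually begins with $k_1,\dots,k_n$. For these maps $a_n\to0$. With $\mu=\sigma(g_n)=c/m_n$, the definition of $r_n$ can be written as
$$\frac{\mu r_n}{ca_n}=\frac\mu c-\frac{g_n(a_n)-g_n(0)}{a_n}-\frac{\mu-1}{a_n}.$$
The points $u^j(0)$, $0<j<q_n$, avoid the break. Hence $(u+t)^{q_{n-1}}\to u^{q_{n-1}}$ in $C^2$ on a right neighborhood of $0$. Consequently $\mu\to1$, and $r_n/(ca_n)$ tends to
\begin{equation}\label{Lam}
\Lambda(u)=\frac1c-(u^{q_{n-1}})'(+0)-\frac{|I_0^{n-1}|}2\sum_{j=0}^{q_{n-1}-1}\frac{u''(\xi_j+0)}{u'(\xi_j+0)}\,(u^j)'(+0),
\end{equation}
where $\xi_j$ and $I_0^{n-1}$ refer to $u$. Thus $u$ is a limit of maps in $U_N$ whenever $c|\Lambda(u)|>\eta_nn^{1-\gamma}$.

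\smallskip
\emph{Step 2. An extremal map near $f$.} Let $t_n$ be the largest $t$ with $\rho(f+t)=p_n/q_n$, and put $u=f+t_n$. Then $t_n\to0$ as $n\to\infty$. By maximality $u^{q_n}(x)\ge x+p_n$ for all $x$, and equality holds at some $x$. If the orbit of this $x$ avoided the break, then $u''<0$ would give $(u^{q_n})''(x)<0$, which is impossible at a minimum. So $u$ is extremal.

The maps $u+t$ have the same $v$ as $f$. The estimates \eqref{denjoy}--\eqref{bd} up to level $n$ therefore pass to the limit $t\downarrow0$. In this limit the arcs $I_i^{n-1}$, $0\le i<q_n$, are the gaps of the periodic orbit of $0$. The $k_j$ are bounded, so \eqref{geom} provides an integer $K\ge1$, independent of $n$, with
$$2^{1-Kn}<|I_i^{n-1}|\le C\lambda^n .$$
Since $k_n=1$, we have $q_n\le2q_{n-1}$. So the gaps with $i<q_{n-1}$ and their images under $u^{q_{n-1}}$ cover the circle. By \eqref{denjoy}, those gaps have total length at least $1/(1+e^v)$. Now \eqref{bd} and $(u^j)'(+0)\ge(u^j)'(-0)$ give, for large $n$,
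\begin{equation}\label{mass}
|I_0^{n-1}|\sum_{j=1}^{q_{n-1}-1}(u^j)'(+0)\ge e^{-v}\sum_{j=1}^{q_{n-1}-1}|I_j^{n-1}|\ge\frac1C .
\end{equation}

\smallskip
\emph{Step 3. A perturbation.} Fix a smooth function $\chi\ge0$, supported in $[-1,1]$, with $\chi(x)=x^2$ near $0$. Represent the points $\xi_j=u^j(0)$ in $[0,1)$, and put
$$
\psi(x)=\sum_{l\ge Kn}l^{-\gamma}4^{-l}\chi(2^lx),\qquad
\varphi(x)=\sum_{j=1}^{q_{n-1}-1}\psi(x-\xi_j).
$$
Since $\gamma>1$, we have $\|\psi\|_{C^2}\le C$. The second differences of $\psi'$ with step $\tau\le1/2$ are bounded by
$$
C\sum_{l\ge1}l^{-\gamma}\min\{2^{-l},2^l\tau^2\}
=C\tau\sum_{l\ge1}l^{-\gamma}2^{-|l-\log_2(1/\tau)|}\le C\tau\Zg(\tau).
$$
The summands of $\varphi$ have disjoint supports inside $(0,1)$, so a second difference involves at most three of them. Hence $\|\varphi\|\le C$. Moreover $\varphi\ge0$, both $\varphi$ and $\varphi'$ vanish on the periodic orbit, and
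$$\varphi''(\xi_j)=2\sum_{l\ge Kn}l^{-\gamma}\ge n^{1-\gamma}/C\qquad(1\le j<q_{n-1}).$$

Let $\delta>0$ be small and independent of $n$. Then $u+\delta\varphi\in X$. This map is extremal, since it is at least $u$ and has the same orbit of $0$. By \eqref{Lam} and \eqref{mass},
$$\Lambda(u)-\Lambda(u+\delta\varphi)\ge\delta n^{1-\gamma}/C .$$
As $\eta_n\to0$, for large $n$ one of these two maps has $c|\Lambda|>\eta_nn^{1-\gamma}$, and by Step 1 it is a limit of maps in $U_N$. Its distance from $f$ is at most $|t_n|+C\delta$, which can be made arbitrarily small. Thus $U_N$ is dense in $Y$. \qed

\medskip
\textbf{Afterthought.}
The proof also explains why no factor $L_n$ appears in Theorem \ref{thKV}. If $f\in C^{2+\nu}([0,1])$ with $0<\nu<1$, Section 2 holds with $\zeta(t)=t^\nu$, and Lemma \ref{key} becomes $|D_h|\le C\lambda^{\nu n}t^{1+\nu}$. The integral in Lemma \ref{integ} is then $\Oo(\lambda^{\nu n})$, of the same order as the $C^1$ error, and Section 5 gives the theorem of Khanin and Vul. In the Zygmund class, by contrast, about $n$ dyadic scales contribute comparably to that integral.

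\end{document}
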